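\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SH}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\setdiff}{\smallsetminus}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\mdim}{mdim}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Short proofs for two examples on the mean dimension of Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Da Costa proved that the space of $1$-Brody curves has mean dimension zero
for a Hopf surface, and positive mean dimension for the complement of a line in $\P^2$.
We give elementary proofs of both results.
In a Hopf surface, a jet of order $O(R)$ at the origin determines a Brody curve,
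up to a small error, on the disc of radius $R$.
For the complement of a line, we obtain da Costa's approximation theorem
by adding to an elliptic function the translates of one rational function,
and we show that positivity alone needs only polynomial curves in $\C^2$.
\end{abstract}

\section*{Introduction}

Gromov's mean dimension~\cite{Gromov} counts the parameters of an
infinite-dimensional dynamical system per unit volume of the acting group.
One of his first examples is the space $\B_1(X)$ of holomorphic maps $f$ from $\C$
to a compact Hermitian manifold $X$ with $\norm{df} \leq 1$,
on which $\C$ acts by translations.
For $R>0$ put
\[
d_R(f,g) = \sup_{\abs{z} \leq R+1} d_X(f(z),g(z)),
\]
and let $\dim_\e(\B_1(X),d_R)$ be the least dimension of a finite polyhedron
to which $\B_1(X)$ maps continuously with fibres of $d_R$-diameter at most $\e$.
The mean dimension is
\[
\beta(X) = \lim_{\e \to 0} \lim_{R \to \infty} \frac{\dim_\e(\B_1(X),d_R)}{\pi R^2}.
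\]

\medskip

This note gives simpler proofs of the three theorems of da Costa's
paper~\cite{daCosta}.
The first concerns Hopf surfaces; we state it with the linear bound that our
argument provides.

\begin{thm}\label{thm:hopf}
Every Hopf surface $\SH$, primary or secondary, satisfies $\beta(\SH)=0$
for every Hermitian metric.
More precisely, there is a constant $C$ such that, for each $\e>0$,
we have $\dim_\e(\B_1(\SH),d_R) \leq CR$ for all large $R$.
\end{thm}

From~\cite{daCosta} we keep the observation that Brody curves lift to
$\C^2 \setdiff \{0\}$ with exponential growth.
The proof given there then samples the curves on a lattice, as in~\cite{Gromov,TsuModuli}.
Two curves with the same samples have lifts that differ, at each lattice point,
by a deck transformation which may depend on the point.
This ambiguity is removed by also sampling a logarithmic derivative, with values in a cone over $\P^1$.
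The argument uses Nevanlinna theory, a separate treatment of the curves
contained in an elliptic curve, and a comparison of mean dimensions under finite covers.
We take all the data at a single point instead.
The ambiguity then does not arise, and the maximum principle suffices.

\medskip

The second example is a complement.
For a divisor $D \subset \P^n$, let $\B_1(\P^n \setdiff D)$ be the closure in $\B_1(\P^n)$
of the set of curves that omit $D$, and let $\beta(\P^n \setdiff D)$ be its mean dimension.
Tsukamoto asked whether this number can be positive~\cite[\S1]{TsuModuli}.
Eremenko~\cite{Eremenko} showed that it vanishes for $n$ hyperplanes in general position.
He also lifted an elliptic function to a Brody curve of order $2$ omitting $n-1$ hyperplanes.
The question was answered in~\cite{daCosta}:

\begin{thm}\label{thm:positive}
If $\P^1 \subset \P^2$ is a line, then $\beta(\P^2 \setdiff \P^1) > 0$.
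\end{thm}

The next statement is more precise.
In it, $\P^1$ is the line at infinity of $\C^2$,
and lifts are taken through $\C^2 \setdiff \{0\} \to \P^1$.

\begin{thm}\label{thm:approx}
Let $\psi : \C \to \P^1$ be a nonconstant doubly periodic holomorphic map with $\norm{d\psi}<1$,
and let $\eta>0$.
There is a compact set $M \subset \B_1(\P^1)$, invariant under a lattice, such that:
\begin{itemize}
\item $M$ has positive mean dimension, and its elements stay within distance $\eta$
      of $\psi$ on all of $\C$;
\item each $\tilde\psi \in M$ is the uniform limit, as a map to $\P^2$,
      of a sequence of $1$-Brody curves in $\C^2 = \P^2 \setdiff \P^1$,
      all of which are lifts of $\tilde\psi$.
\end{itemize}
\end{thm}

We follow the plan of~\cite{daCosta}: deform $\psi$, lift, and push the lifts to infinity.
The deformations used there are sums of Gaussian sections of a line bundle,
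translated by means of its multipliers, and their independence rests on an estimate
over a sufficiently sparse sublattice.
Ours are sums of rational functions, like those of~\cite[3.5.1]{Gromov}
and~\cite[\S3]{TsuModuli}, with the poles placed among those of $\psi$.
The parameters are then read off as residues.
If only Theorem~\ref{thm:positive} is wanted, no transcendental curve has to be lifted at all,
as \S\ref{sec:rational} shows.
We use neither the deformation theory of~\cite{TsuDeform,MatsuoTsukamoto}
nor the later formula for $\beta(\P^n)$ in~\cite{TsuFormula}.

\section{Preliminaries}

\subsection{Brody curves}

A holomorphic map $f:\C \to X$ is \emph{$c$-Brody} if $\norm{df} \leq c$ everywhere.
By Ascoli's theorem $\B_1(X)$ is compact for locally uniform convergence,
and a sequence in $\B_1(X)$ converges as soon as it converges pointwise on a dense subset of $\C$.
We write $D_r$ for the closed disc of radius $r$ about $0$.

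We give $\P^2$ the Fubini--Study metric.
After a unitary change of coordinates the line $\P^1$ is $\{(x:y:0)\}$,
and we identify a meromorphic function $f$ with the curve $(1:f:0)$.
Then $\norm{df}$ is a fixed multiple of $\abs{f'}/(1+\abs{f}^2)$.
Distances in $\P^2$ are measured by the chordal distance, which is equivalent to the Riemannian one.
Since $u \wedge v = (u-v)\wedge v$, it satisfies
\begin{equation}\label{eq:chord}
d([u],[v]) = \frac{\abs{u \wedge v}}{\abs{u}\,\abs{v}} \leq \frac{\abs{u-v}}{\abs{u}}
\qquad (u,v \in \C^3 \setdiff \{0\}).
\end{equation}

The following standard fact has a counterpart in~\cite[\S1.1]{daCosta}.

\begin{lem}\label{lem:stable}
Let $f:\C \to \P^2$ be holomorphic with $\sup\norm{df}<1$.
There is $\delta>0$ such that every holomorphic curve that stays within distance $\delta$
of $f$ on $\C$ is $1$-Brody.
\end{lem}

\begin{proof}
Otherwise there are curves $f_j \to f$, uniformly on $\C$, and points $z_j$ with $\norm{df_j(z_j)}>1$.
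A subsequence of $f(z_j+\cdot)$ converges locally uniformly to a curve $f_\infty$,
and $\norm{df_\infty(0)} \leq \sup\norm{df}<1$.
The same subsequence of $f_j(z_j+\cdot)$ also converges to $f_\infty$,
so $\norm{df_\infty(0)} \geq 1$, a contradiction.
\end{proof}

\subsection{Mean dimension}

Theorem~\ref{thm:hopf} uses only the definition.
For lower bounds we need three basic properties of mean dimension;
see~\cite{Gromov,LW}, or the summary in~\cite[\S4.1]{TsuModuli}.
Let $\Gamma \subset \C$ be a lattice, of covolume $\abs{\C/\Gamma}$.
Mean dimension is monotone under equivariant embeddings of compact systems.
The shift on $([0,1]^k)^\Gamma$ has mean dimension $k$.
Finally, $\mdim(Y:\Gamma) = \abs{\C/\Gamma} \mdim(Y:\C)$ for a continuous action of $\C$
on a compact metric space $Y$.
Hence, if $P$ is homeomorphic to $[0,1]^k$ and there is a continuous, injective,
$\Gamma$-equivariant map $P^\Gamma \to \B_1(\P^2 \setdiff \P^1)$, then
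\begin{equation}\label{eq:shift}
\beta(\P^2 \setdiff \P^1) \geq \frac{k}{\abs{\C/\Gamma}}.
\end{equation}

\section{Hopf surfaces}\label{sec:hopf}

Let $\SH$ be a Hopf surface, that is, a compact complex surface with universal covering
$p : W = \C^2 \setdiff \{0\} \to \SH$.
We start, as in~\cite{daCosta}, from Kodaira's normal form~\cite{Kodaira}:
in suitable global coordinates, the deck group has a subgroup of finite index generated by
\[
T(x,y) = (ax + \mu y^n,\, by), \qquad \abs{a} \geq \abs{b} > 1, \quad \mu \in \C, \quad n \geq 1.
\]
The classical device of adding the resonant monomial as a variable makes $T$ linear.
Namely, put
\[
\iota(x,y) = (x,y,y^n), \qquad A(u_1,u_2,u_3) = (au_1+\mu u_3,\, bu_2,\, b^n u_3).
\]
Then $A$ is invertible and $\iota \circ T = A \circ \iota$.
Also $\abs{w-w'} \leq \abs{\iota(w)-\iota(w')}$, where bars denote Euclidean norms.

\subsection{Growth of the lifts}

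Pull back the metric of $\SH$ to $W$.
It is complete, and $T$ is an isometry.
Since $W/\langle T\rangle$ is compact, there is a compact set $K$ with $W = \bigcup_{k\in\Z} T^kK$.
The closed $1$-neighbourhood of $K$ for this metric is compact,
so there is an integer $m \geq 1$ such that it meets $T^kK$ only when $\abs{k} \leq m$.

Each $f \in \B_1(\SH)$ has a holomorphic lift $F : \C \to W$ with $F(0) \in K$.
Such a lift is $1$-Lipschitz, so induction on the integer $r \geq 0$ gives
\begin{equation}\label{eq:shells}
F(D_r) \subset \bigcup_{\abs{k} \leq mr} T^kK.
\end{equation}
Put $L = \max(\norm{A},\norm{A^{-1}})^m$ and $B = \max_K \abs{\iota}$.
Then $\norm{A^k} \leq L^r$ for $\abs{k} \leq mr$, and therefore
\begin{equation}\label{eq:growth}
\abs{\iota \circ F} \leq B L^r \quad\text{on } D_r.
\end{equation}

\subsection{Jets at the origin}

We now truncate Taylor series, as in the classical entropy estimates
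for classes of analytic functions~\cite{KT}.
Fix an integer $c$ with $2^c \geq 2L^3$.
Let $r \geq 1$ be an integer and put $N = cr$.

Suppose that $f,g \in \B_1(\SH)$ have the same $N$-jet at $0$,
and choose lifts with $F(0)=G(0) \in K$.
As $p$ is a local biholomorphism, the entire map
$H = \iota\circ F - \iota\circ G$ vanishes to order at least $N$ at $0$.
By~\eqref{eq:growth} and the maximum principle for $H(z)/z^N$ on $D_{2r}$,
\[
\abs{H} \leq 2BL^{2r}\, 2^{-N} \quad\text{on } D_r.
\]
Let $z \in D_r$.
By~\eqref{eq:shells} there is $k$ with $\abs{k} \leq mr$ such that $w = T^{-k}F(z)$ lies in $K$.
Put $w' = T^{-k}G(z)$. Then $p(w)=f(z)$, $p(w')=g(z)$, and
\[
\abs{w-w'} \leq \abs{\iota(w)-\iota(w')} = \abs{A^{-k}H(z)}
\leq 2BL^{3r}\,2^{-cr} \leq 2B\,2^{-r}.
\]

Let $\e>0$. Since $p$ is continuous and $K$ is compact, there is $\rho>0$ such that
$d_\SH(p(w),p(w')) \leq \e$ whenever $w \in K$, $w' \in W$ and $\abs{w-w'} \leq \rho$.
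Take $r = \lceil R \rceil + 1$, with $R$ so large that $2B\,2^{-r} \leq \rho$.
We have shown that the map sending $f \in \B_1(\SH)$ to its $N$-jet at $0$
has fibres of $d_R$-diameter at most $\e$.

This map is continuous by Cauchy's estimates.
Its target, the space of $N$-jets of holomorphic germs $(\C,0) \to \SH$,
is a smooth manifold of real dimension $4(N+1)$,
with Taylor coefficients in charts of $\SH$ as coordinates.
Its image is compact, so it lies in a finite subcomplex of a triangulation of this manifold.
Thus, for large $R$,
\[
\dim_\e(\B_1(\SH),d_R) \leq 4(N+1) \leq 4c(R+2)+4 \leq 5cR.
\]
Dividing by $\pi R^2$ gives $\beta(\SH)=0$, and Theorem~\ref{thm:hopf} is proved. \qed

\section{Complements}

We first prove Theorem~\ref{thm:approx}.
Let $\Lambda$ be the period lattice of $\psi$.
After a translation we may assume that $0$, and hence every point of $\Lambda$, is a pole of $\psi$.
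Let $\delta \leq \min(1,\eta)$ be given by Lemma~\ref{lem:stable} for $\psi$.

\subsection{The family $M$}

Put $\Gamma = 2\Lambda$, choose $\omega \in \Lambda \setdiff \Gamma$, and let
\[
h(z) = \frac{1}{z(1-z^2/\omega^2)}.
\]
This function is $O(\abs{z}^{-3})$ at infinity.
Its poles are simple and lie in $\Lambda$.
The only one in $\Gamma$ is $0$, where the residue is $1$.

The sum $\sum_{\lambda\in\Gamma}\abs{h(z-\lambda)}$ is locally bounded off $\Lambda$.
Near a point $\nu \in \Lambda$ it is $O(1/\abs{z-\nu})$, hence $O(\abs{\psi(z)})$.
Its quotient by $\sqrt{1+\abs{\psi}^2}$ is thus locally bounded on $\C$ and $\Gamma$-periodic,
so it is bounded by a constant $C$.
Let $P = D_{\delta/(2C)}$.
For $a \in P^\Gamma$ define the meromorphic function
\[
\psi_a(z) = \psi(z) + \sum_{\lambda\in\Gamma} a_\lambda\, h(z-\lambda),
\]
and let $M = \{\psi_a \mid a \in P^\Gamma\}$. By the choice of $P$,
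\begin{equation}\label{eq:close}
\abs{\psi_a-\psi} \leq \frac{\delta}{2}\sqrt{1+\abs{\psi}^2}.
\end{equation}

\subsection{Control of the lifts}

We need one lift of $\psi$ that stays away from the origin.
This is the classical normalization of theta functions;
such lifts also appear in~\cite{Eremenko,daCosta}.
Let $g$ be an entire function whose zeros are the poles of $\psi$, with the same multiplicities.
Then $\Psi = (g,g\psi)$ is entire and never vanishes, so $u = \log\abs{\Psi}^2$ is smooth.
Its Laplacian $\Delta u = 4\abs{\psi'}^2/(1+\abs{\psi}^2)^2$ is $\Lambda$-periodic,
with mean value $4\alpha \geq 0$, say.
Fourier series give a smooth real periodic function $v$ with $\Delta v = \Delta u - 4\alpha$,
and we add a constant to make $v \geq 0$.
The function $u - v - \alpha\abs{z}^2$ is harmonic,
so it equals $2\operatorname{Re}\phi$ for some entire $\phi$.
Replacing $g$ by $ge^{-\phi}$ turns $u$ into $v+\alpha\abs{z}^2 \geq 0$.
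We may therefore assume that $\abs{\Psi} \geq 1$ on $\C$.

The same $g$ lifts the whole family.
Indeed, $\psi_a-\psi$ has at most simple poles, all in $\Lambda$,
so $\Psi_a = (g,g\psi_a)$ is entire.
Multiplying~\eqref{eq:close} by $\abs{g}$ gives
$\abs{\Psi_a-\Psi} \leq \frac{\delta}{2}\abs{\Psi}$,
and in particular $\abs{\Psi_a} \geq \frac12$.
For $0 \leq t \leq \delta/2$ consider the curve
\[
\varphi_{a,t} = (g : g\psi_a : t).
\]
Since $\abs{(\Psi_a,t)-(\Psi,0)} \leq \delta\abs{\Psi}$,
it stays within distance $\delta$ of $\psi$ by~\eqref{eq:chord},
and so it is $1$-Brody.

For $t=0$ this says that $\psi_a$ belongs to $\B_1(\P^1)$ and stays within distance $\eta$ of $\psi$.
For $t>0$, the curve $\varphi_{a,t}$ is the map $\Psi_a/t$ into $\C^2 \setdiff \{0\}$,
which is a lift of $\psi_a$.
By~\eqref{eq:chord} again it stays within distance $2t$ of $\psi_a$.
Letting $t \to 0$ proves the second assertion of Theorem~\ref{thm:approx},
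and shows that $M \subset \B_1(\P^2 \setdiff \P^1)$.

\subsection{Mean dimension}

The map $a \mapsto \psi_a$ is injective, because $a_\lambda$ is the residue of $\psi_a-\psi$ at $\lambda$.
It is $\Gamma$-equivariant, because $\psi$ is periodic.
It is continuous, because $\psi_a(z)$ depends continuously on $a$
for each $z$ that is not a pole of $\psi$, by dominated convergence, and all the $\psi_a$ are $1$-Brody.
Hence $M$ is compact and equivariantly homeomorphic to $P^\Gamma$, and $\mdim(M:\Gamma)=2$.
This completes the proof of Theorem~\ref{thm:approx}.

Now take $\psi(z) = \wp(\kappa z)$, with $\wp$ a Weierstrass function
and $\kappa>0$ so small that $\norm{d\psi}<1$.
Then~\eqref{eq:shift} gives Theorem~\ref{thm:positive}. \qed

\subsection{Positivity from polynomial curves}\label{sec:rational}

Here is a direct proof of Theorem~\ref{thm:positive}, independent of Theorem~\ref{thm:approx}.
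It rests on one observation:
\emph{every rational function that is $\frac12$-Brody belongs to $\B_1(\P^2 \setdiff \P^1)$.}
To see this, write the function as $Q_1/Q_0$ with coprime polynomials.
Then $\abs{Q_0}^2+\abs{Q_1}^2$ has a positive lower bound on $\C$.
By~\eqref{eq:chord}, the curves $(Q_0:Q_1:t)$ converge uniformly to $(Q_0:Q_1:0)$ as $t\to0$,
and by Lemma~\ref{lem:stable} they are $1$-Brody for small $t>0$.

We apply this to the partial sums of the series used in~\cite[\S3]{TsuModuli}
to show that $\beta(\P^1)>0$.
Let $\Gamma = \Z+i\Z$. For $a \in [1,2]^\Gamma$ and $E \subset \Gamma$ put
\[
f_{a,E}(z) = \sum_{\lambda \in E} \frac{a_\lambda}{(z-\lambda)^3}.
\]
Fix $z \notin \Gamma$ and a nearest lattice point $\nu$.
We have $\abs{z-\lambda} \geq \abs{\nu-\lambda}/2$ for all $\lambda \in \Gamma$.
So the sum of the terms with $\lambda \neq \nu$, and its derivative,
are bounded at $z$ by an absolute constant $C_1$.
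The remaining term $q$ is $0$ or $a_\nu(z-\nu)^{-3}$,
and $\abs{q'} \leq 3\abs{q}^{4/3}$ because $a_\nu \geq 1$.
Thus $f = f_{a,E}$ satisfies
\[
\abs{f'} \leq C_1 + 3(\abs{f}+C_1)^{4/3} \leq C_2(1+\abs{f}^2)
\]
with an absolute constant $C_2$.
Hence there is $\kappa>0$ such that all the curves $f_{a,E}(\kappa z)$ are $\frac12$-Brody.

For finite $E$ these curves are rational, so they belong to $\B_1(\P^2 \setdiff \P^1)$.
This set is closed, so it also contains their limits $f_{a,\Gamma}(\kappa z)$.
The map $a \mapsto f_{a,\Gamma}(\kappa z)$ is equivariant for the lattice $\kappa^{-1}\Gamma$.
It is continuous by dominated convergence off that lattice,
and injective because the principal parts determine $a$.
By~\eqref{eq:shift}, $\beta(\P^2 \setdiff \P^1) \geq \kappa^2 > 0$. \qed

\subsection{Remarks}

Section~\ref{sec:hopf} applies, with $\iota$ the identity, to the Hopf manifolds
$(\C^n \setdiff \{0\})/\langle T\rangle$ defined by an expanding linear map $T$ in any dimension.
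The jet space then has real dimension $2n(N+1)$, and the mean dimension is again zero.

It is noted in~\cite{daCosta} that positivity extends to the complement
of at most $n-1$ hyperplanes in $\P^n$.
This also follows from the statement of Theorem~\ref{thm:positive}.
Choose a line $\ell$ contained in all the hyperplanes, and a point that lies in none of them.
The plane they span meets each hyperplane exactly in $\ell$,
so the complement contains a copy of $\P^2 \setdiff \P^1$ with its Fubini--Study metric.

\end{document}
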